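\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb}

\title{\bf The nilCoxeter categorification of the Weyl algebra is unique up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\soc}{\mathrm{soc}\,}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\maketitle

\section{Introduction}

In this paper we classify the categorifications, in the sense of Khovanov [K], of the polynomial representation of the Weyl algebra. Khovanov's example is built from the nilCoxeter algebras $A_n$, which have generators $y_1,\dots,y_{n-1}$ and relations
\[
y_i^2=0,\qquad y_iy_j=y_jy_i\ \ (|i-j|>1),\qquad y_{i+1}y_iy_{i+1}=y_iy_{i+1}y_i .
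\]
Induction $F$ and restriction $E$ along the inclusions $A_n\subset A_{n+1}$ act on the Grothendieck group as $x$ and $\partial$. They satisfy $EF\cong FE\oplus\Id$, they are biadjoint up to a twist, and they are indecomposable in each degree. The introduction to [K] suggests that these properties determine the example, apart from evident modifications such as base change. We prove this when the category in degree zero is semisimple, as it is in [K]. When it is not, there are further examples, and we find all of them.

To make the question precise, fix a field $k$. All our categories are essentially small, $k$-linear and abelian, their objects have finite length, and their simple objects have endomorphism ring $k$. Functors are $k$-linear. A \emph{Weyl categorification} is a category $\C=\bigoplus_{n\ge0}\C_n$ with exact endofunctors $F,E$ such that

(a) each $\C_n$ has exactly one simple object $L_n$, and $F\C_n\subset\C_{n+1}$, $E\C_{n+1}\subset\C_n$, $E\C_0=0$,

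(b) $EF\cong FE\oplus\Id$,

(c) $F$ is left adjoint to $E$, and $F$ has an exact left adjoint.

\noindent Two Weyl categorifications are \emph{equivalent} if there are equivalences $\C_n\to\C_n'$ that commute up to isomorphism with $E$, and hence with $F$. We do not assume a monoidal structure, a grading on morphisms, indecomposability, or any relations between natural transformations.

\begin{theorem}\label{unique}
Every Weyl categorification with $\C_0$ semisimple is equivalent to $\bigoplus_n A_n\mbox{-}\mathrm{mod}$ with induction and restriction.
\end{theorem}

Now let $\U$ be any category with one simple object. Its center $Z=\End(\Id_\U)$ is a commutative local ring; let $\m$ be the maximal ideal. A \emph{parameter} is a quadruple $p=(a,b,v,w)\in\m^4$ with
\begin{equation}\label{param}
2w=w^2=aw=(b-v)w=0 .
\end{equation}
Let $H_n(p)$ be the $Z$-algebra with generators $Y_1,\dots,Y_{n-1}$ and relations
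\begin{equation}\label{H}
\begin{gathered}
Y_i^2=aY_i+b,\qquad Y_iY_j=Y_jY_i\ \ (|i-j|>1),\\
Y_{i+1}Y_iY_{i+1}-Y_iY_{i+1}Y_i=(Y_{i+1}-Y_i)(v+wY_i).
\end{gathered}
\end{equation}
Let $\C(\U,p)_n$ be the category of objects of $\U$ with a $Z$-linear action of $H_n(p)$. For $\lambda\in Z^\times$ and $\mu\in\m$, the elements $\lambda Y_i+\mu$ satisfy (\ref{H}) with the parameter
\begin{equation}\label{affine}
p^{\lambda,\mu}=\bigl(\lambda a+2\mu,\ \ \lambda^2b-\lambda\mu a-\mu^2,\ \ \lambda^2v+\lambda\mu(a-w)+\mu^2,\ \ \lambda w\bigr).
\end{equation}

\begin{theorem}\label{class}
\begin{enumerate}
\item $\C(\U,p)$, with induction and restriction, is a Weyl categorification. The functors $F,E$ act on its Grothendieck group as $x,\partial$ and are indecomposable in each degree, and $F$ is right adjoint to the conjugate of $E$ by an autoequivalence.
\item Every Weyl categorification $\C$ is equivalent to $\C(\C_0,p)$ for some $p$.
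\item $\C(\U,p)$ and $\C(\U',p')$ are equivalent if and only if some equivalence $\U\to\U'$ carries $p^{\lambda,\mu}$ to $p'$ for some $\lambda,\mu$.
\end{enumerate}
\end{theorem}

If $w=0$, which is automatic unless $k$ has characteristic $2$, then $H_n(p)$ becomes an Iwahori--Hecke algebra over a quadratic extension of $Z$. The uniqueness theorems of Chuang--Rouquier [CR] and Losev--Webster [LW] take an action of Hecke-type algebras as part of the data. Here the action is a consequence of (a)--(c).

In Section~\ref{towers} we characterize the nilCoxeter algebras among towers of local Frobenius algebras. In Section~\ref{cats} we attach such a tower to a Weyl categorification and deduce Theorem~\ref{unique}. In Section~\ref{deform} we determine the deformations of the nilCoxeter tower and prove Theorem~\ref{class}. Section~\ref{misc} shows that neither semisimplicity nor the second adjoint can be dropped from Theorem~\ref{unique}, and discusses earlier work.

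\section{Towers of local algebras}\label{towers}

\subsection{Towers}

Let $Z$ be a commutative $k$-algebra. A \emph{tower} over $Z$ is a chain of $Z$-algebras $Z=B_0=B_1\subset B_2\subset\cdots$, with union $B$, which admits elements $Y_n\in B_{n+1}$, $n\ge1$, such that $Y_n$ commutes with $B_{n-1}$ and $B_{n+1}$ is a free right $B_n$-module with basis
\[
c_l=Y_lY_{l+1}\cdots Y_n,\qquad 1\le l\le n+1\qquad(c_{n+1}=1).
\]
We call the $Y_n$ \emph{generators}. They are not part of the structure: an isomorphism of towers is any compatible family of algebra isomorphisms. We write $c_{l,n}$ when $n$ is not clear. The $n!$ \emph{standard monomials} $c_{l_{n-1},n-1}\cdots c_{l_1,1}$ form a $Z$-basis of $B_n$. The nilCoxeter algebras form a tower $A$ over $k$, whose standard monomials are the usual basis elements $y_\tau$ indexed by permutations [K, Propositions 1 and 4].

Given the lower levels, the condition on the basis $c_l$ is equivalent to
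\begin{equation}\label{mackey}
B_{n+1}=B_n\oplus B_nY_nB_n,\qquad B_n\otimes_{B_{n-1}}B_n\cong B_nY_nB_n\ \mbox{ via }\ x\otimes x'\mapsto xY_nx' .
\end{equation}
By induction, $B_{n+1}$ is therefore also free as a left $B_n$-module.

For $z\in B_{n+1}$ write $z=\sum_lc_lz_l$ with \emph{coefficients} $z_l\in B_n$, and put $\theta_n(z)=z_1$. With $\theta_0=\mathrm{id}$ we have, for $n\ge1$ and $x,x'\in B_n$,
\begin{equation}\label{theta}
\theta_n(x)=0,\qquad\theta_n(xY_nx')=\theta_{n-1}(x)x' .
\end{equation}
For $1\le m\le n$, the sum $\bigoplus_{l\le m}c_lB_n=B_mc_mB_n$ is a $B_m$-subbimodule, and $c_l$ commutes with $B_m$ for $l>m$. Hence
\begin{equation}\label{coeff}
\mbox{if $z$ commutes with $B_m$, then so does $z_l$ for every $l>m$.}
\end{equation}

When $i$ is fixed we abbreviate $X=Y_i$, $Y=Y_{i+1}$. Let $Q_i$ be the $Z$-span of $1,X$, and $R_i$ the $Z$-span of $1,X,Y,XY,YX,XYX$. We call the generators \emph{short} if $X^2\in Q_i$ and $YXY\in R_i$ for all $i$. A priori these products may involve all the earlier generators, and this is the main difficulty.

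Any algebra generated by elements $Y_i$ that satisfy such short relations, and commute for $|i-j|>1$, is spanned by the standard monomials. Indeed, the relations give $Y_nB_nY_n\subset B_n+B_nY_nB_n$ by induction.

A tower is \emph{local} if all $B_n$ are local with residue field $k$. We then always choose the generators in the radical, by subtracting scalars. For the rest of this section, $B$ is a local tower over $Z=k$. Note that $Y_1^2=0$.

Put $g_l=Y_1Y_2\cdots Y_{l-1}$. The module $V_n=B_{n+1}\otimes_{B_n}k$ has the basis $u_l=c_l\otimes1$. The next lemma involves only the algebras up to $B_{n+1}$.

\begin{lemma}\label{triangle}
For $1\le j<l\le n+1$ we have $g_lu_l=u_1$ and $g_lu_j=0$. Consequently, $z\mapsto(\theta_n(g_lz))_{1\le l\le n+1}$ is a bijection $B_{n+1}\to B_n^{\,n+1}$.
\end{lemma}

\emph{Proof:} The first equality holds because $g_lc_l=c_1$. The $B_l$-module $B_lu_l$ is spanned by $u_1,\dots,u_l$, so it is killed by $J^l$, where $J$ is the radical of $B_l$. Since $u_j\in Ju_l$ and $g_l\in J^{l-1}$, we get $g_lu_j=0$. The last map is right $B_n$-linear, and we have just shown that its matrix is unitriangular modulo the radical of $B_n$. $\square$

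\subsection{Removing the first generator}

Let $I_n\subset B_n$ be the span of the standard monomials that contain $Y_1$, and let $I=\bigcup I_n$. Thus $I_1=0$ and
\begin{equation}\label{ideal}
I_{n+1}=c_1B_n\oplus\bigoplus_{l\ge2}c_lI_n .
\end{equation}
This subspace has codimension $n!$ in $B_{n+1}$.

\begin{lemma}
$I_n$ is the two-sided ideal of $B_n$ generated by $Y_1$, for all $n\ge2$.
\end{lemma}

\emph{Proof:} It suffices to show that $I_n$ is an ideal. The space $I_2$ is the radical of $B_2$. The radical of $B_3$ is $J=kY_2\oplus I_3$. The ideal $kY_1+J^2$ contains $I_3$, and it differs from $J$ because $Y_1$ does not generate $B_3$. So it equals $I_3$.

Let $n\ge3$ and assume that $I_n$ is an ideal. Then $B_{n+1}I_n=\bigoplus c_lI_n$. Formula (\ref{ideal}) for $I_n$ gives
\[
I_nB_{n+1}=I_n+I_nY_nB_n\subset I_n+c_1B_n+\sum_{l\ge2}c_lI_{n-1}B_n\subset I_{n+1}.
\]
Hence $I_{n+1}=c_1B_n+B_{n+1}I_n=I_nB_{n+1}+B_{n+1}I_n$. This space is stable under left multiplication by $B_n$. It is also stable under left multiplication by $Y_n$, since $Y_nc_1=Y_1Y_nc_2\in I_nB_{n+1}$. So it is a left ideal, and it equals $B_{n+1}I_nB_{n+1}$. $\square$

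\medskip
The algebras $B_{n+1}/I_{n+1}$ therefore form a local tower $B/I$, with generators $Y_2,Y_3,\dots$

\begin{lemma}\label{central}
Let $1\le m\le n+1$. If $z\in B_{n+1}$ commutes with $B_m$, then modulo $I$ it is a linear combination of standard monomials in $Y_{m+1},\dots,Y_n$.
\end{lemma}

\emph{Proof:} We use induction on $n$. The case $m=1$ is trivial, and the case $m=n+1$ follows from the case $m=n$. Let $2\le m\le n$. By (\ref{coeff}), the induction hypothesis applies to $z_l$ for $l>m$. Since $c_1z_1\in I$, it remains to show that $z_2,\dots,z_m\in I$.

For $1\le i<m$, compare the coefficients of $c_i$ in $Y_iz=zY_i$. We have $Y_ic_{i+1}=c_i$, and $Y_i$ commutes with $c_l$ for $l\ge i+2$. Therefore
\[
z_{i+1}=z_iY_i-\Bigl(Y_i\sum_{l\le i}c_lz_l\Bigr)_i .
\]
For $i=1$ this reads $z_2=z_1Y_1\in I$, because $Y_1c_1=0$. If $i\ge2$ and $z_2,\dots,z_i\in I$, then the element in parentheses lies in $I$. By (\ref{ideal}) so does its $i$-th coefficient, and hence $z_{i+1}\in I$. $\square$

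\begin{prop}\label{quot}
For each $i\ge2$ there is $\kappa_i\in k$ such that, in $B/I$,
\[
Y_i^2=0,\qquad Y_{i+1}Y_iY_{i+1}=\kappa_i\,Y_iY_{i+1}Y_i .
\]
\end{prop}

\emph{Proof:} Both left hand sides commute with $B_{i-1}$. By Lemma~\ref{central}, their images lie in the images of $Q_i$ and $R_i$. Since $Y_i$ is nilpotent, $Y_i^2=0$ in $B/I$.

The subalgebra of $B/I$ generated by $X$ and $Y$ is local and noncommutative, so $X$ and $Y$ are independent modulo the square of its radical. Thus $YXY=\kappa_iXYX+\alpha XY+\beta YX$. It follows that $YXYX=\alpha XYX$ and $XYXY=\beta XYX$. Multiplying by $Y$ on the left and on the right, respectively, gives $\alpha^2XYX=\beta^2XYX=0$. So $\alpha=\beta=0$. $\square$

\subsection{Frobenius towers}

We now understand $B/I$. The Frobenius property allows us to recover $B$ from it.

\begin{prop}\label{self}
If all $B_n$ are Frobenius algebras, then the towers $B/I$ and $B$ are isomorphic.
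\end{prop}

\emph{Proof:} Let $T_{n+1}=\{z\in B_{n+1}: I_{n+1}z=0\}$, a two-sided ideal. It is the right orthogonal of $I_{n+1}$ for a nondegenerate associative form. So $\dim T_{n+1}=n!$, and the left annihilator of $T_{n+1}$ is $I_{n+1}$.

Since $g_l\in I$ for $l\ge2$, Lemma~\ref{triangle} shows that $\theta_n:T_{n+1}\to B_n$ is injective. By dimension it is an isomorphism of right $B_n$-modules. Let $\delta_n\in T_{n+1}$ be the preimage of $1$, and define $f_n:B_{n+1}\to B_n$ by
\[
x\delta_n=\delta_nf_n(x),\qquad\mbox{that is,}\qquad f_n(x)=\theta_n(x\delta_n).
\]
This is an algebra homomorphism with kernel $I_{n+1}$. By dimension it induces an isomorphism $B_{n+1}/I_{n+1}\cong B_n$.

It remains to check that $f_n$ extends $f_{n-1}$. Both components of $\delta_n$ in (\ref{mackey}) are killed by $I_n$ on the left. Since $B_n$ is a free left $B_{n-1}$-module, the elements of $B_nY_nB_n$ with this property form $T_nY_nB_n=\delta_{n-1}Y_nB_n$. Thus $\delta_n=t+\delta_{n-1}Y_nx'$ with $t,x'\in B_n$. Applying (\ref{theta}) gives $x'=1$. For $x\in B_n$ it then gives
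\[
f_n(x)=\theta_n(x\delta_{n-1}Y_n)=\theta_{n-1}(x\delta_{n-1})=f_{n-1}(x).\qquad\square
\]

\begin{prop}\label{rigid}
Every local tower of Frobenius algebras over $k$ is isomorphic to the nilCoxeter tower.
\end{prop}

\emph{Proof:} Applying Proposition~\ref{self} repeatedly, we see that $B/(Y_1,\dots,Y_{i-1})$ is a tower of Frobenius algebras for each $i\ge2$. Its term of dimension $6$ is generated by $X=Y_i$ and $Y=Y_{i+1}$, with the relations of Proposition~\ref{quot}. If $\kappa_i=0$, then both $XY$ and $XYX$ lie in its left socle. This is impossible, since a local Frobenius algebra has a simple socle. So all $\kappa_i$ are nonzero, and rescaling $Y_3,Y_4,\dots$ in turn makes them equal to $1$. Comparing dimensions, we get $A\cong B/I\cong B$. $\square$

\section{Categories and functors}\label{cats}

\subsection{From towers to categories}

Let $\U$ be a category with one simple object $L_0$ and center $Z$. An element of $Z$ which is nonzero on $L_0$ is invertible. So $Z$ is local with residue field $k$. Let $\m_j$ be the ideal of elements that kill all objects of length at most $j$. Then
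\begin{equation}\label{complete}
\m_0=Z,\qquad\m_1=\m,\qquad\m_i\m_j\subset\m_{i+j},\qquad Z=\varprojlim Z/\m_j .
\end{equation}
The last equality holds because a Cauchy sequence is eventually constant on each object.

For a local tower $B$ over $Z$, put $\bar B_n=B_n/\m B_n$. Let $\C(\U,B)_n$ be the category of objects $M$ of $\U$ with a $Z$-algebra map $B_n\to\End(M)$. If $N$ is a right $B_n$-module, free of finite rank over $Z$, then $N\otimes_ZM$ is a finite sum of copies of $M$, and $N\otimes_{B_n}M$ is defined as the usual cokernel. Let $E$ be restriction and $F=B_{n+1}\otimes_{B_n}-$.

\begin{prop}\label{model}
The functors $F,E$ on $\C(\U,B)$ are exact and satisfy (a), (b) and the first half of (c). They act on the Grothendieck group as $x,\partial$ and are indecomposable in each degree. The endomorphism algebra of $E^n:\C(\U,B)_n\to\U$ is $B_n$.
\end{prop}

\emph{Proof:} Induction is left adjoint to restriction, and it is exact by freeness. Property (b) follows from (\ref{mackey}).

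The socle in $\U$ of an object of $\C(\U,B)_n$ is stable under $B_n$. So a simple object is semisimple in $\U$, and it is the same thing as a simple $\bar B_n$-module. This gives (a). We have $EL_{n+1}=L_n$, and $FL_n$ has length $n+1$. Hence $[L_n]\mapsto x^n/n!$ takes $F,E$ to $x,\partial$.

A nonzero summand of an exact functor on $\C(\U,B)_n$ is nonzero on $L_n$. The objects $EL_{n+1}$ and $FL_n$ are cyclic modules over local algebras, so they are indecomposable, and so are the functors. Finally, adjunction gives $\End(E^n)=\Hom(\Id_\U,B_n\otimes_Z-)=B_n$. $\square$

\subsection{From categories to towers}

\begin{prop}\label{recon}
Let $\C$ be a Weyl categorification and $Z$ the center of $\C_0$. The algebras $B_n=\End(E^n|_{\C_n})$ form a local tower over $Z$, all $\bar B_n$ are Frobenius, and $\C$ is equivalent to $\C(\C_0,B)$.
\end{prop}

\emph{Proof:} \emph{Step 1: modules.} On $\C_0$, property (b) gives $EF^n\cong(F^{n-1})^{\oplus n}$, and hence $E^nF^n\cong\Id^{\oplus n!}$. By adjunction $B_n\cong\Hom(\Id_{\C_0},E^nF^n)$. So $B_n$ is free of rank $n!$ over $Z$, and the natural morphism of monads $B_n\otimes_Z-\to E^nF^n$ is an isomorphism. The factorization $E^n=E^{n-1}E$ gives a homomorphism $B_{n-1}\to B_n$. The decomposition of $EF^n$ shows that it makes $B_n$ a free left $B_{n-1}$-module of rank $n$.

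Since $E^nF^nL_0\ne0$, we have $E^nL_n\ne0$. So $E^n$ is faithful on $\C_n$. By Beck's theorem [M, VI.7], an exact faithful functor between abelian categories which has a left adjoint is monadic. Thus $\C_n$ is the category of $B_n$-modules in $\C_0$. Under these identifications $E$ is restriction, and so $F$ is induction. The objects $M$ with $E^nM$ semisimple form the category of finite-dimensional $\bar B_n$-modules. In particular, $L_n$ is the only simple $\bar B_n$-module.

A $B_n$-bimodule $N$, free of finite rank over $Z$, is recovered from the functor $G=N\otimes_{B_n}-$ as $\Hom(\Id_{\C_0},E^nGF^n)$. So (b) gives bimodule isomorphisms
\begin{equation}\label{abstract}
B_{n+1}\cong B_n\oplus(B_n\otimes_{B_{n-1}}B_n),\qquad n\ge1 .
\end{equation}

\emph{Step 2: generators.} The algebra $B_2$ has a $Z$-basis $1,Y_1$. It is commutative and has one simple module, with endomorphism ring $k$. So it is local with residue field $k$. Let $n\ge2$ and suppose that $B_0,\dots,B_n$ satisfy the axioms of a local tower.

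By (\ref{abstract}), $B_{n+1}=B_nf\oplus N$. Here $f$ commutes with $B_n$, and $N=B_nY_nB_n\cong B_n\otimes_{B_{n-1}}B_n$ for an element $Y_n$ commuting with $B_{n-1}$. Write $1=zf+h$ with $z\in B_n$ and $h\in N$. Both $z$ and $h$ commute with $B_n$. To obtain (\ref{mackey}) it suffices to show that $z$ is invertible.

Suppose it is not, and reduce modulo $\m$. Then $zf$ is nilpotent, so $h$ is invertible. The bimodule map $\bar B_n\to\bar N$, $x\mapsto hx$, then has a left inverse: multiply on the left by $fh^{-1}$ and project to $\bar B_nf$. But $\bar N$ is indecomposable, being cyclic over the local algebra $\bar B_n\otimes\bar B_n^{\rm op}$, and its dimension is $n\cdot n!>n!$. This is a contradiction.

\emph{Step 3: locality.} We must show that $L=L_{n+1}$ is one-dimensional. Form the modules $V_n$ for the algebras $\bar B_n$. By (\ref{mackey}), the restriction of $V_n$ to $\bar B_n$ is $k\oplus V_{n-1}$. Hence $\End(V_n)=\Hom_{\bar B_n}(k,V_n)$ has dimension at least $2$. So $V_n$ has at least two composition factors, all isomorphic to $L$. On the other hand, $Y_1$ has rank one on $V_n$, since it sends $u_2$ to $u_1$ and kills the other $u_l$. Therefore $Y_1L=0$.

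By Lemma~\ref{triangle}, the vectors of $V_{n-1}$ killed by the ideal generated by $Y_1$ are multiples of $u_1$. They form a submodule of dimension at most one, which the radical of $\bar B_n$ kills. Since $L$ embeds in $k\oplus V_{n-1}$, this radical kills $L$. Thus $\bar B_{n+1}$ acts on $L$ through the commutative algebra generated by $Y_n$, and $\End(L)=k$ forces $\dim L=1$. This completes the induction.

\emph{Step 4: the Frobenius property.} By (c), $F^n:\C_0\to\C_n$ has an exact left adjoint $G$. Let $M$ be a $\bar B_n$-module and $P=GM$. The projection $P\to P/\soc P$ is adjoint to the composite
\[
M\to F^nP\to F^n(P/\soc P).
\]
Applying $E^n$ gives $E^nM\to P^{\oplus n!}\to(P/\soc P)^{\oplus n!}$, which is zero because $E^nM$ is semisimple. So the projection is zero, and $GM$ is semisimple. Consequently $\Hom(M,F^nL_0)=\Hom(GM,L_0)$ is an exact functor of the $\bar B_n$-module $M$. The regular module $F^nL_0$ is therefore injective, and a local self-injective algebra is Frobenius. $\square$

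\medskip
\emph{Proof of Theorem~\ref{unique}:} If $\C_0$ is semisimple, it is the category of finite-dimensional vector spaces, and $Z=k$. Apply Propositions~\ref{recon} and~\ref{rigid}. $\square$

\section{Deformations of the nilCoxeter tower}\label{deform}

In this section $Z$ is as in (\ref{complete}), and $B$ is a local tower over $Z$ with an identification of towers $\bar B=A$. The argument of Section~\ref{towers} no longer applies, since the quotient by $Y_1$ need not be free over $Z$. We replace the quotient map by a linear map which is approximately multiplicative, and use it to improve the generators step by step.

\subsection{A filtration}

Call generators \emph{adapted} if the image of each $Y_n$ in $A$ is $y_n$ plus terms of degree at least $2$. By Nakayama's lemma, any elements $Y_n\in B_{n+1}$ which commute with $B_{n-1}$ and have such images are generators.

Adapted generators exist. Indeed, start with any generators. The linear part of the image of $Y_n$ involves $y_n$ with a nonzero coefficient, and it commutes with $A_{n-1}$. For $n\ge4$ it is therefore a multiple of $y_n$, and for $n=2,3$ it is a combination of $y_n$ and $y_1$. Subtract suitable multiples of $Y_1$ from $Y_2$ and $Y_3$, and rescale.

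Fix adapted generators. Let $W^e\subset B_n$ be spanned by the products of an element of $\m_j$ and a word of length $r$ in $Y_1,\dots,Y_{n-1}$, where $4j+r\ge e$. Then $W^eW^{e'}\subset W^{e+e'}$, and $W^e=B_n$ for $e\le0$. For $e\le4$, $W^e$ is the preimage of the part of $A_n$ of degree at least $e$. So any two adapted systems are congruent modulo $W^2$ and define the same filtration, and
\begin{equation}\label{start}
Y_i^2\in W^3,\qquad Y_{i+1}Y_iY_{i+1}-Y_iY_{i+1}Y_i\in W^4 .
\end{equation}

\begin{lemma}\label{filt}
In the definition of $W^e$ it suffices to use standard monomials. Hence the filtration is complete and separated on each $B_n$, it is compatible with the inclusions, and $\gr B=\gr Z\otimes_kA$, with $\m_j/\m_{j+1}$ in degree $4j$. The coefficient map $z\mapsto z_l$ on $B_{n+1}$ takes $W^e$ to $W^{e-(n+1-l)}$ and induces the coefficient map of $A_{n+1}$.
\end{lemma}

\emph{Proof:} Let $W_0^e$ be the span obtained from standard monomials. By (\ref{start}), a word of length $r$ is congruent modulo $W^{r+1}$ to zero or to a standard monomial of length $r$. Iterating, $W^e=W_0^e+W^{e'}$ for all $e'\ge e$. All sufficiently long words lie in $\m B_n$, so $W^{e'}\subset\m_eB_n\subset W_0^e$ for large $e'$. The other statements follow, since the standard monomials are a $Z$-basis. $\square$

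\subsection{The shift}

Define a $Z$-linear map $\varphi:B\to B$ by
\[
\varphi(x)=\theta_n(xY_1Y_2\cdots Y_n),\qquad x\in B_{n+1}.
\]
By (\ref{theta}), this does not depend on $n$. In $A_{n+1}$ we have
\begin{equation}\label{slide}
x\,y_1\cdots y_n=y_1\cdots y_n\,\pi(x),
\end{equation}
where $\pi$ is the homomorphism with $\pi(y_1)=0$ and $\pi(y_{i+1})=y_i$. So $\varphi$ preserves the filtration and induces $1\otimes\pi$ on $\gr B$.

Let $Y_i'\in B_{i+1}$ be the coefficient of $c_{i,i+1}=Y_iY_{i+1}$ in $Y_{i+1}Y_iY_{i+1}$. By (\ref{coeff}) it commutes with $B_{i-1}$, and by (\ref{start}) it is congruent to $Y_i$ modulo $W^2$. So the $Y_i'$ are again adapted generators.

For $d\ge1$, call adapted generators \emph{$d$-short} if, for all $i$,
\[
Y_i^2\in Q_i+W^{d+2},\qquad Y_{i+1}Y_iY_{i+1}\in R_i+W^{d+3}.
\]
By (\ref{start}), all adapted generators are $1$-short.

\begin{lemma}\label{shift}
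Suppose that the generators are $d$-short. Then
\begin{enumerate}
\item $\theta_n(Y_ic_l)\in W^{d+2-l}$ for $2\le i\le n$ and $2\le l\le n+1$;
\item $\varphi(Y_{i_1+1}\cdots Y_{i_r+1})\equiv Y'_{i_1}\cdots Y'_{i_r}\pmod{W^{r+d+1}}$ for all $i_1,\dots,i_r\ge1$.
\end{enumerate}
\end{lemma}

\emph{Proof:} 1. If $l>i$, then $Y_ic_l$ equals $c_i$ or $c_lY_i$, and $\theta_n$ kills it. If $l=i$ or $l<i$, then $Y_ic_l$ equals, respectively,
\[
Y_i^2\,c_{i+1}\qquad\mbox{or}\qquad Y_l\cdots Y_{i-2}\,(Y_iY_{i-1}Y_i)\,c_{i+1}.
\]
Modulo $W^{n+2-l+d}$ we may replace $Y_i^2$ by an element of $Q_i$, and $Y_iY_{i-1}Y_i$ by an element of $R_{i-1}$. The result lies in $c_lB_n+c_iB_n+c_{i+1}B_n$, which $\theta_n$ kills. Since $\theta_n$ lowers the filtration by $n$, the claim follows.

2. First let $r=1$. Write $Y_{i+1}Y_iY_{i+1}=\sum c_lz_l$ in $B_{i+2}$. Since $Y_{i+1}$ commutes with $g_i=Y_1\cdots Y_{i-1}$,
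\[
\varphi(Y_{i+1})=\sum_l\theta_{i+1}(g_ic_lz_l).
\]
The term $l=i$ is $Y_i'$. The terms with $l>i$ vanish, because $g_i$ commutes with $c_l$. Let $l<i$. Elements of $R_i$ have zero $l$-th coefficient, so $z_l\in W^{d+1+l-i}$. The word $g_ic_l$ has length $2i+1-l$ and is zero in $A$, so it lies in $W^{2i+2-l}$. The term therefore lies in $W^{d+2}$, as required.

Now let $x\in W^e\cap B_{n+1}$ with $n>i$, and write $xc_1=c_1\varphi(x)+\sum_{l\ge2}c_lx_l$. By (\ref{slide}), the last sum lies in $W^{e+n+1}$, so $x_l\in W^{e+l}$. By part 1 and the case $r=1$,
\[
\varphi(Y_{i+1}x)=\varphi(Y_{i+1})\varphi(x)+\sum_{l\ge2}\theta_n(Y_{i+1}c_l)x_l\equiv Y_i'\varphi(x)\pmod{W^{e+d+2}}.
\]
Induction on $r$ finishes the proof. $\square$

\begin{lemma}\label{improve}
If the generators $Y_i$ are $d$-short, then there are $(d+1)$-short generators congruent to them modulo $W^{d+1}$.
\end{lemma}

\emph{Proof:} We first show that the $Y_i'$ are $(d+1)$-short. Denote their spans by $Q_i'$ and $R_i'$. Write $Y_{i+1}^2=\xi+\rho$ with $\xi\in Q_{i+1}$ and $\rho\in W^{d+2}$. The element $\rho$ commutes with $B_i$. So its class in degree $d+2$ of $\gr Z\otimes A_{i+2}$ commutes with $A_i$. Apply Lemma~\ref{central} to the tower $A$. After moving an element of $Q_{i+1}\cap W^{d+2}$ from $\rho$ to $\xi$, we may assume that this class lies in the ideal generated by $y_1$. Then $\varphi(\rho)\in W^{d+3}$.

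Since $\xi\in W^2$, each of its terms in the standard basis lies in $W^2$. Lemma~\ref{shift} now gives
\[
(Y_i')^2\equiv\varphi(Y_{i+1}^2)\equiv\varphi(\xi)\pmod{W^{d+3}},\qquad\varphi(\xi)\in Q_i'+W^{d+3}.
\]
The element $Y_{i+2}Y_{i+1}Y_{i+2}$ also commutes with $B_i$. The same argument, with $\xi\in R_{i+1}\cap W^3$ and $\rho\in W^{d+3}$, gives $Y'_{i+1}Y'_iY'_{i+1}\in R_i'+W^{d+4}$.

Next choose an element of $R_i$ congruent to $YXY$ modulo $W^{d+3}$, and let $\lambda_i,\mu_i$ be its coordinates at $XYX$ and $XY$. By (\ref{start}), $\lambda_i\in1+\m$ and $\mu_i\in\m$. By the definition of $Y_i'$ we have $Y_i'\equiv\lambda_iY_i+\mu_i$ modulo $W^{d+1}$. So the adapted generators $\lambda_i^{-1}(Y_i'-\mu_i)$ are congruent to the $Y_i$ modulo $W^{d+1}$. Expanding their products and using $\mu_i\in W^4$ shows that they are still $(d+1)$-short. $\square$

\subsection{The relations}

\begin{prop}\label{relations}
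The tower $B$ is isomorphic to $H(p)$ for some parameter $p$.
\end{prop}

\emph{Proof:} Apply Lemma~\ref{improve} repeatedly. For each $i$ the resulting sequence converges in $B_{i+1}$, and its limit commutes with $B_{i-1}$. The limits are adapted generators. They are short, because $Q_i$ and $R_i$ are spanned by parts of a basis and so are closed.

Replacing $Y=Y_{i+1}$ by $\lambda Y+\mu$ preserves shortness. It changes the coordinates $(\alpha,\beta)$ of $YXY$ at $XYX$ and $XY$ to $(\lambda\alpha,\lambda\beta+\mu)$. Adjusting $Y_2,Y_3,\dots$ in turn, with $\lambda\in1+\m$ and $\mu\in\m$, we make these coordinates $(1,0)$ for all $i$. Then $Y_i'=Y_i$. Lemma~\ref{shift} now holds for every $d$, so $\varphi$ lowers by one all indices in any word in $Y_2,Y_3,\dots$ Applying $\varphi$ to the short relations shows that they do not depend on $i$. Thus
\[
X^2=aX+b,\qquad Y^2=aY+b,\qquad YXY=XYX+wYX+rX+vY+t,
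\]
with $a,b,w,r,v,t\in\m$ by (\ref{start}). Multiplying the last relation by $X$ on either side gives
\begin{align*}
YXYX&=aXYX+bXY+(aw+v)YX+(ar+t)X+bwY+br,\\
XYXY&=(a+w)XYX+vXY+bYX+(ar+t)X+br .
\end{align*}
Multiplying it by $Y$ on either side gives
\begin{align*}
aYXY+bXY&=YXYX+w(aYX+bX)+rYX+v(aY+b)+tY,\\
aYXY+bYX&=XYXY+wYXY+rXY+v(aY+b)+tY .
\end{align*}
In the first of these two equations, the coordinates at $YX$ and $X$ give $r+v+aw=0$ and $t=-bw$. In the second, the coordinates at $XYX$, $XY$, $YX$ and $Y$ give $2w=0$, $r+v=0$, $w^2=aw$ and $t=-vw$. Together these yield (\ref{param}) and (\ref{H}). The resulting map $H_n(p)\to B_n$ takes the spanning set of standard monomials to a basis, so it is an isomorphism. $\square$

\subsection{Existence}

\begin{prop}\label{exist}
For every parameter $p$, the algebras $H_n(p)$ form a local tower with $\bar H_n(p)=A_n$.
\end{prop}

\emph{Proof:} We show that the standard monomials are independent over any commutative $k$-algebra with elements satisfying (\ref{param}). Since they span, this property is preserved by any base change. It also descends from a product of rings to a subring containing the parameters.

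Suppose $w=0$. Adjoin a root $\mu$ of $\mu^2+a\mu+v$. By (\ref{affine}), the elements $Y_i+\mu$ satisfy the braid relations and a common quadratic relation. So we obtain the generic Hecke algebra of the symmetric group, which is free of rank $n!$ over any commutative ring [H, 7.1].

Otherwise $k$ has characteristic $2$. The universal ring $k[a,b,v,w]/(w^2,aw,(b-v)w)$ embeds in $k[a,b,v]\times k[\beta,w]/(w^2)$, where $a=0$ and $b=v=\beta^2$ in the second factor. Over that factor, the elements $Y_i+\beta$ satisfy (\ref{H}) with $(0,0,\beta w,w)$. This is a specialization of $(0,0,v,w)$ over $k[v,w]/(v,w)^2$, a subring of $k[v]/(v^2)\times k[w]/(w^2)$. It remains to treat $(0,0,0,w)$ over $k[w]/(w^2)$, where the relations are $X^2=0$ and $YXY-XYX=wYX$.

Assume the result for $H_n$. On the free right $H_n$-module with basis $e_1,\dots,e_{n+1}$, define $H_n$-linear operators $Y_1,\dots,Y_n$ by
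\[
Y_ie_l=\begin{cases}
e_lY_{i-1}+we_ic_{l,i-1}&l<i,\\
0&l=i,\\
e_i&l=i+1,\\
e_lY_i&l\ge i+2.
\end{cases}
\]
They square to zero, since $c_{l,i-1}Y_{i-1}=0$ for $l<i$. For $j\ge i+2$, both $Y_iY_j$ and $Y_jY_i$ send $e_l$ to
\[
\begin{cases}
e_lY_{i-1}Y_{j-1}+we_ic_{l,i-1}Y_{j-1}+we_jc_{l,j-1}Y_{i-1}&l<i,\\
0&l=i,\\
e_iY_{j-1}+we_jc_{i,j-1}&l=i+1,\\
(Y_je_l)Y_i&l\ge i+2.
\end{cases}
\]
Here we use that multiples of $w$ obey the nilCoxeter relations. The remaining relation follows from $2w=0$ and the table
\[
\begin{array}{c|c|c|c}
&YXYe_l&XYXe_l&wYXe_l\\ \hline
l<i&e_lY_iY_{i-1}Y_i&e_lY_{i-1}Y_iY_{i-1}&we_lY_iY_{i-1}\\
l=i&0&0&0\\
l=i+1&0&we_iY_i&we_iY_i\\
l=i+2&e_iY_i+we_{i+1}Y_i&e_iY_i&we_{i+1}Y_i\\
l>i+2&e_lYXY&e_lXYX&we_lYX
\end{array}
\]
So $H_{n+1}$ acts. For $x\in H_n$, the element $c_lx$ sends $e_{n+1}$ to $e_lx$. This proves independence in $H_{n+1}$. $\square$

\begin{prop}\label{adjoint}
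On $\C(\U,p)$, the functor $F$ is right adjoint to the conjugate of $E$ by an autoequivalence.
\end{prop}

\emph{Proof:} We follow the use of Nakayama automorphisms in [K, Section 2.4]. Put $\tr_n=\theta_1\cdots\theta_{n-1}:H_n\to Z$. Modulo $\m$ this is the coordinate at the longest permutation, a nondegenerate form on $A_n$ [K, Proposition 2]. So $\tr_n$ is nondegenerate over $Z$, and there are automorphisms $\nu_n$ with $\tr_n(xz)=\tr_n(z\nu_n(x))$.

Let $\sigma:H_n\to H_{n+1}$ send $Y_i$ to $Y_{i+1}$. Lemma~\ref{shift} applies for all $d$, with $Y_i'=Y_i$, and gives $\theta_n(\sigma(x)z)=x\theta_n(z)$. Hence $z\mapsto\theta_n(z\,\cdot)$ is a map of $(H_n,H_{n+1})$-bimodules from ${}_\sigma H_{n+1}$ to the dual of the right $H_n$-module $H_{n+1}$. Both are free of rank $(n+1)!$ over $Z$. The map is injective modulo $\m$ because $\tr_{n+1}=\tr_n\theta_n$, so it is an isomorphism. Thus the left adjoint of $F$ is restriction along $\sigma$. Finally,
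\[
\tr_{n+1}(\sigma(x)z)=\tr_n(x\theta_n(z))=\tr_{n+1}(z\nu_n(x)),
\]
so $\sigma=\nu_{n+1}^{-1}\nu_n$. Twisting by the $\nu_n$ is the required autoequivalence. $\square$

\subsection{Uniqueness of the parameter}

\begin{lemma}\label{far}
A homogeneous element $z\in A_{n+1}$ of degree less than $n-2$ which commutes with $A_{n-1}$ lies in the span of $1$ and $y_n$.
\end{lemma}

\emph{Proof:} Let $y_\tau$ occur in $z$. Let $S$ be the set of $i$ for which the transposition $s_i=(i,i+1)$ occurs in a reduced word for $\tau$. Thus $i\notin S$ exactly when $\tau$ preserves $\{1,\dots,i\}$. Suppose $1\le i\le n-2$ and $i\notin S$. Then $y_{s_i\tau}$ occurs in $y_iz=zy_i$, so $s_i\tau$ has a reduced word ending in $s_i$. As $i\notin S$, the exchange condition gives $s_i\tau=\tau s_i$. Hence $\tau$ fixes $i$ and $i+1$, and $i\pm1\notin S$. Such an $i$ exists by the bound on the degree. It follows that $S\subset\{n\}$. $\square$

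\begin{prop}\label{orbit}
The towers $H(p)$ and $H(p')$ are isomorphic over $Z$ if and only if $p'=p^{\lambda,\mu}$ for some $\lambda\in Z^\times$, $\mu\in\m$.
\end{prop}

\emph{Proof:} One direction is (\ref{affine}). Conversely, let $Y_n^*$ be generators of the tower $H(p)$ which satisfy (\ref{H}) with parameter $p'$. The element $Y_n^*$ commutes with $H_{n-1}$. Applying Lemma~\ref{far} to successive leading terms, we obtain
\[
Y_n^*\equiv\lambda_nY_n+\mu_n\pmod{W^{n-2}},\qquad\lambda_n,\mu_n\in Z .
\]
Let $n\ge4$. Then $\mu_n\in\m$, and $\lambda_n$ is invertible because $Y_n^*$ and $H_n$ generate $H_{n+1}$.

Fix $j$ and let $n\ge4j+5$. Elements of $R_n\cap W^{n-2}$ then have coordinates in $\m_j$. So $\lambda_nY_n+\mu_n$ and $\lambda_{n+1}Y_{n+1}+\mu_{n+1}$, which lie in the subalgebra $R_n$, satisfy the relations for $p'$ modulo $\m_j$. In the cubic relation, the coordinates at $Y_nY_{n+1}Y_n$ and $Y_nY_{n+1}$ give
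\[
\lambda_n\lambda_{n+1}(\lambda_{n+1}-\lambda_n)\equiv\lambda_n\lambda_{n+1}(\mu_{n+1}-\mu_n)\equiv0\pmod{\m_j}.
\]
Hence $(\lambda_n,\mu_n)$ converges to some $(\lambda,\mu)$, and $p'\equiv p^{\lambda,\mu}$ modulo every $\m_j$. $\square$

\medskip
\emph{Proof of Theorem~\ref{class}:} Part 1 follows from Propositions~\ref{exist}, \ref{model} and~\ref{adjoint}. Part 2 follows from Propositions~\ref{recon}, \ref{rigid} and~\ref{relations}. For part 3, an equivalence of Weyl categorifications gives an equivalence $\U\to\U'$ and a compatible isomorphism of the towers $\End(E^n)$. By Proposition~\ref{model} these towers are $H(p)$ and $H(p')$. Conversely, such a pair gives an equivalence of Weyl categorifications. Now apply Proposition~\ref{orbit}. $\square$

\section{Miscellaneous}\label{misc}

\subsection{Examples that are not base changes}

Suppose that the characteristic of $k$ is not $2$. Then $w=0$, and (\ref{affine}) lets us take $a=0$. The relations become
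\[
Y_i^2=b,\qquad Y_{i+1}Y_iY_{i+1}-Y_iY_{i+1}Y_i=v(Y_{i+1}-Y_i).
\]
The pair $(b,v)$ is determined up to multiplication by the square of a unit and up to autoequivalences of $\U$. Base change of Khovanov's example gives only $(0,0)$.

For instance, let $\U$ be the category of finite-dimensional modules over $k[\epsilon]/(\epsilon^2)$. The classes of Weyl categorifications with $\C_0\simeq\U$ are the base change and one further class for each point of $\mathbb{P}^1(k)$. Already over $\mathbb{Q}$, then, infinitely many examples that are not base changes satisfy all the conditions listed in [K].

\subsection{The second adjoint}

For a sequence $\kappa=(\kappa_1,\kappa_2,\dots)$, define $N_n(\kappa)$ by replacing the braid relation of $A_n$ with $y_{i+1}y_iy_{i+1}=\kappa_iy_iy_{i+1}y_i$. Treat the $\kappa_i$ first as indeterminates. The standard monomials span, and they are independent because over the fraction field we recover $A_n$ by rescaling. So every specialization in $k$ is a local tower. By Proposition~\ref{model}, it has all the properties listed in [K], except possibly the second adjunction.

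The quotient of $N_{i+2}(\kappa)$ by the ideal generated by the radical of $N_i(\kappa)$ is Frobenius exactly when $\kappa_i\ne0$, as in the proof of Proposition~\ref{rigid}. Hence the sequences of zeros and ones give uncountably many inequivalent examples with $\C_0$ semisimple. The case $\kappa=0$ is the specialization at zero of Okada's algebras for the Young--Fibonacci lattice [O].

\subsection{Related work}

Khovanov's construction was extended to Heisenberg doubles by Savage and Yacobi [SY], to graded superalgebras by Rosso and Savage [RS], and to infinite-dimensional algebras by Lai and Li [LL]. These papers produce categorifications from a given tower.

In the opposite direction, Bergeron, Lam and Li [BLL] showed that towers whose Grothendieck groups are dual Hopf algebras have dimensions $r^nn!$. Gaetz [G] proved that the symmetric groups form the only tower of finite groups, starting from the trivial group, for which induction and restriction of characters satisfy the Weyl relation. This is the closest analogue of Theorem~\ref{unique} known to us. Khovanov, Martinez and Zhou [KMZ] study a uniqueness question for monoidal categorifications of divided powers.

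The algebras $H_n(p)$ with $w=0$ are not new. For $b=w=0$, the relations (\ref{H}) are those of the formal Demazure algebra of [HMSZ] for the hyperbolic formal group law; see Lenart and Zainoulline [LZ].

\end{document}
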